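\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Pb}{\mathsf{P}}
\newcommand{\Eb}{\mathsf{E}}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Rca}{\bar{\mathcal{R}}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\Cb}{\mathbf{C}}
\newcommand{\Cbar}{\bar{\mathbf{C}}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\class}{\mathbb{C}(\alpha,\pi)}
\newcommand{\drm}{\mathrm{d}}

\begin{document}

\title{A Short Proof of the Asymptotic Optimality of the Mixture Shiryaev Rule in General Stochastic Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The paper concerns Bayesian detection of a change in dependent, non-identically distributed data when the post-change parameter is unknown. The main theorem of Tartakovsky (2018) states that the mixture Shiryaev rule minimizes moments of the detection delay to first order as the probability of false alarm vanishes. We give a short, self-contained proof. The lower bound comes from one change of measure at a deterministic time, so the maximal condition on the log-likelihood ratio can be dropped. The upper bound comes from a pathwise inequality: the delay is at most a deterministic term plus the number of times the log-likelihood ratio is too low. Conditional and average risks are treated together. For the average risk, the original proof takes its left-tail condition to include summability over the prior, although the printed condition does not say so. We state this explicitly and show by two examples that the assertions about the average risk are false without it.
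\end{abstract}

\section{Introduction}\label{sec:intro}

\IEEEPARstart{C}{onsider} observations $X_1,X_2,\dots$ that follow a known law up to an unknown time $\nu$ and afterwards follow a law with an unknown parameter $\theta$. A detection rule is a stopping time $T$. It gives a false alarm if $T\le\nu$, and otherwise it incurs the delay $T-\nu$. In the Bayesian formulation $\nu$ has a prior distribution, and one seeks small moments of the delay among rules whose probability of false alarm (PFA) is at most $\alpha$.

Shiryaev~\cite{Shiryaev} solved this problem for the expected delay with i.i.d.\ data, a known post-change law and a geometric prior. For dependent data, Lai~\cite{Lai} obtained asymptotic lower bounds under a condition on the running maximum of the log-likelihood ratio (LLR). Tartakovsky and Veeravalli~\cite{TV} proved asymptotic optimality of Shiryaev's rule for general priors under $r$-quick convergence of the normalized LLR, and Tartakovsky~\cite{T17} relaxed this to $r$-complete convergence. Theorem~1 of Tartakovsky~\cite{T18}, the main result of that paper, allows an unknown $\theta$ by mixing the Shiryaev statistic over the parameter. For several data streams, see \cite{Tmulti} and the survey~\cite{TS}.

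The proofs in \cite{T17,T18} share one scheme. For the lower bound, the events $\{T\le k\}$ and $\{k<T<k+N\}$ are estimated separately, the second by an inequality from \cite{TV} that involves the running maximum of the LLR. For the upper bound, the delay is compared with auxiliary one-sided stopping times, whose moments are estimated by integrating their tails. In \cite{T18}, this tail integration and the lower bound for the average risk are imported from \cite{T17}, and the conditional and average risks are handled in turn.

In this paper, we replace that scheme with two observations.
\begin{enumerate}
\item The event $\{T\le k+N\}$ is a test with the fixed sample size $k+N$. Its probability is therefore controlled by the LLR at that one time. No running maximum appears, and false alarms need no separate estimate.
\item Beyond a deterministic time, the mixture rule can fail to stop only at times when the LLR is too low. The number of such times does not depend on the threshold, and its $r$-th moment is bounded directly by the series in the $r$-complete convergence condition.
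\end{enumerate}
Both apply to any distribution of the change point, so one argument covers both risks. The proof uses no result from the changepoint literature. One hypothesis of \cite{T18} is dropped. Another has to be read, for the average risk, as it is used in the proof in \cite{T18} rather than as it is printed there; see Remark~\ref{rem:compare}.

The tools are classical. The first observation is the usual converse argument for Stein's lemma (see Han~\cite[Ch.~4]{Han}). Saha and Ramdas~\cite[App.~B.3]{SR} also change measure at a fixed time, in an i.i.d.\ changepoint problem. The number of deviations in the law of large numbers is closely tied to the complete convergence of Hsu and Robbins~\cite{HR}, and bounding its moments by weighted sums of probabilities goes back at least to Slivka and Severo~\cite{SS}; see also \cite{EH}. From \cite{T18} we keep the step of retaining one summand of the statistic and restricting the mixture to a neighborhood of $\theta$.

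Section~\ref{sec:rule} defines the model and the rule, and Section~\ref{sec:problem} defines the risks. Section~\ref{sec:main} states the conditions and the theorem. Section~\ref{sec:ex} gives the two counterexamples, and Section~\ref{sec:remarks} collects some remarks. The whole proof consists of Lemma~\ref{lem:PFA} and the Appendix.

\section{The Mixture Shiryaev Rule}\label{sec:rule}

Write $\Xb^n=(X_1,\dots,X_n)$, $\Fc_n=\sigma(\Xb^n)$ and $\Zbb_+=\{0,1,\dots\}$. Under the no-change measure $\Pb_\infty$, the conditional density of $X_i$ given $\Xb^{i-1}$ is $g_i$. Under $\Pb_{k,\theta}$, where $k\in\Zbb_+$ and $\theta\in\Theta$, it is $g_i$ for $i\le k$ and $f^{(k)}_{\theta,i}$ for $i>k$. As in \cite{T18}, the post-change densities may depend on $k$. The LLR is
\[
\lambda_{k,n}(\theta)=\sum_{i=k+1}^n\log\frac{f^{(k)}_{\theta,i}(X_i|\Xb^{i-1})}{g_i(X_i|\Xb^{i-1})},\qquad n>k,
\]
with the value $+\infty$ where the $\Pb_\infty$-density of $\Xb^n$ vanishes. We use only two properties of the model: $\Pb_{k,\theta}=\Pb_\infty$ on $\Fc_k$, and
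\begin{equation}\label{eq:com}
\Eb_\infty\big[e^{\lambda_{k,n}(\theta)};G\big]=\Pb_{k,\theta}\big(G\cap\{\lambda_{k,n}(\theta)<\infty\}\big),\qquad G\in\Fc_n,\quad n>k.
\end{equation}

The prior has masses $\pi_k=\Pb(\nu=k)>0$ for $k\in\Zbb_+$, and $q=\Pb(\nu<0)$. A change before time $0$ acts as a change at time $0$, so we put
\[
\bar\pi_0=\pi_0+q,\qquad \bar\pi_k=\pi_k\quad(k\ge1),\qquad Q_n=\Pb(\nu\ge n)=\sum_{k\ge n}\pi_k .
\]
Let $W$ be a probability measure on $\Theta$. The mixture likelihood ratio and the mixture Shiryaev (MS) statistic are
\begin{equation}\label{eq:stat}
\Lambda^W_{k,n}=\int_\Theta e^{\lambda_{k,n}(\vartheta)}\,\drm W(\vartheta),\qquad
S_n^W=\frac1{Q_n}\sum_{k=0}^{n-1}\bar\pi_k\Lambda^W_{k,n},
\end{equation}
and the MS rule with threshold $A>0$ is
\[
T_A=\inf\{n\ge1: S_n^W\ge A\},\qquad \inf\varnothing=\infty .
\]

\section{Asymptotic Problems}\label{sec:problem}

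For a stopping time $T$ with values in $\{1,2,\dots,\infty\}$, let
\begin{equation}\label{eq:PFA}
\PFA(T)=\sum_{k\ge0}\pi_k\Pb_\infty(T\le k)=\sum_{n\ge1}Q_n\Pb_\infty(T=n),
\end{equation}
and let $\class=\{T:\PFA(T)\le\alpha\}$. Keeping the terms $k\ge n$ of the first sum gives
\begin{equation}\label{eq:level}
\Pb_\infty(T\le n)\le\alpha/Q_n\qquad\text{for all }T\in\class\text{ and }n\in\Zbb_+ .
\end{equation}

Given a probability distribution $w$ on $\Zbb_+$, let $\Pb^w_\theta$ be the law under which $\nu$ has distribution $w$ and, given $\nu=k$, the observations follow $\Pb_{k,\theta}$. For $m>0$ define
\[
\Rc^m_{w,\theta}(T)=\Eb^w_\theta\big[(T-\nu)^m\,\big|\,T>\nu\big]
=\frac{\Eb^w_\theta\big[((T-\nu)^+)^m\big]}{\Pb^w_\theta(T>\nu)} .
\]
The unit mass at $k$ gives the \emph{conditional risk} $\Rc^m_{k,\theta}(T)=\Eb_{k,\theta}[(T-k)^m\,|\,T>k]$. The choice $w=\bar\pi$ gives the \emph{average risk} $\Rca^m_{\pi,\theta}(T)$, whose denominator is $1-\PFA(T)$.\footnote{The expanded formula for the average risk in \cite{T18} omits the mass $q$ from the numerator, which matters only if $q>0$. That formula equals $\frac{1-q-\PFA(T)}{1-\PFA(T)}\Rc^m_{w,\theta}(T)$ with $w_k=\pi_k/(1-q)$. Our proof applies unchanged to this $w$, so optimality also holds for that formula, with the asymptotic value multiplied by $1-q$.}
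The problem is to show that, for either risk, the MS rule attains the infimum over $\class$ up to a factor $1+o(1)$ as $\alpha\to0$.

\section{Asymptotic Optimality of the Mixture Shiryaev Rule}\label{sec:main}

Fix $r\ge1$. The prior belongs to the class $\Cb(\mu)$, $0\le\mu<\infty$, if it satisfies the following two conditions.

\smallskip
\noindent$\mathbf{CP1}$. \emph{$n^{-1}|\log Q_n|\to\mu$ as $n\to\infty$.}

\smallskip
\noindent$\mathbf{CP2}$. \emph{$\sum_{k\ge0}\pi_k|\log\pi_k|^r<\infty$.}

\smallskip
\noindent For $\mu>0$ the second follows from the first, because $\pi_k\le Q_k$ and $x|\log x|^r=O(\sqrt x)$ on $(0,1]$.

Next, fix any $\theta\in\Theta$ and a number $0<I_\theta<\infty$. Put $\Gamma_{\delta,\theta}=\{\vartheta\in\Theta:|\vartheta-\theta|<\delta\}$ and
\[
\Upsilon_k(\varepsilon,\delta)=\sum_{n\ge1}n^{r-1}\,
\Pb_{k,\theta}\Big(\inf_{\vartheta\in\Gamma_{\delta,\theta}}\lambda_{k,k+n}(\vartheta)<n(I_\theta-\varepsilon)\Big).
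\]
The conditions on the observations are these.

\smallskip
\noindent$\Cb_1$. \emph{For every $k\in\Zbb_+$, $n^{-1}\lambda_{k,k+n}(\theta)\to I_\theta$ in $\Pb_{k,\theta}$-probability.}

\smallskip
\noindent$\Cb_2$. \emph{For every $\varepsilon>0$ there is $\delta>0$ such that $W(\Gamma_{\delta,\theta})>0$ and $\Upsilon_k(\varepsilon,\delta)<\infty$ for each $k\in\Zbb_+$.}

\smallskip
\noindent$\Cbar_2$. \emph{For every $\varepsilon>0$ there is $\delta>0$ such that $W(\Gamma_{\delta,\theta})>0$ and $\sum_{k\ge0}\pi_k\Upsilon_k(\varepsilon,\delta)<\infty$.}

\smallskip
We begin with the lower bound, which is proved in the Appendix.

\begin{lemma}\label{lem:LB}
Assume $\mathbf{CP1}$ and $\Cb_1$, and let $w$ be any probability distribution on $\Zbb_+$. For $\varepsilon>0$ put $N_\alpha=\lfloor|\log\alpha|/(I_\theta+\mu+2\varepsilon)\rfloor$. Then
\begin{equation}\label{eq:early}
\lim_{\alpha\to0}\ \sup_{T\in\class}\Pb^w_\theta(T\le\nu+N_\alpha)=0 .
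\end{equation}
Consequently, for every $m>0$,
\begin{equation}\label{eq:LB}
\liminf_{\alpha\to0}\ \inf_{T\in\class}\frac{\Rc^m_{w,\theta}(T)}{|\log\alpha|^m}\ge\frac1{(I_\theta+\mu)^m}.
\end{equation}
\end{lemma}

The next lemma is the familiar bound on the PFA. Its proof is the usual posterior-odds argument, written without the posterior.

\begin{lemma}\label{lem:PFA}
For every $A>0$, $\PFA(T_A)\le1/(1+A)$.
\end{lemma}

\begin{IEEEproof}
On $\{T_A=n\}$ we have $AQ_n\le\sum_{k<n}\bar\pi_k\Lambda^W_{k,n}$. Integrate over this event under $\Pb_\infty$ and sum over $n$. By \eqref{eq:PFA}, \eqref{eq:com} and Tonelli's theorem,
\[
A\,\PFA(T_A)\le\sum_{k\ge0}\bar\pi_k\int_\Theta\Pb_{k,\vartheta}(T_A>k)\,\drm W(\vartheta)
=\sum_{k\ge0}\bar\pi_k\Pb_\infty(T_A>k)=1-\PFA(T_A),
\]
which is the claim.
\end{IEEEproof}

We can now state the main theorem of \cite{T18}. Its proof is in the Appendix.

\begin{theorem}\label{th:main}
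Let $r\ge1$, let the prior belong to $\Cb(\mu)$, and assume $\Cb_1$. Let $\Rc^m$ denote either
\begin{itemize}
\item the conditional risk $\Rc^m_{k,\theta}$ for any $k\in\Zbb_+$, in which case assume $\Cb_2$; or
\item the average risk $\Rca^m_{\pi,\theta}$, in which case assume $\Cbar_2$.
\end{itemize}
Then the following hold for every $0<m\le r$.

\noindent{\rm\bf(i)} As $A\to\infty$,
\begin{equation}\label{eq:i}
\Rc^m(T_A)\sim\Big(\frac{\log A}{I_\theta+\mu}\Big)^m .
\end{equation}

\noindent{\rm\bf(ii)} Suppose that $T_{A_\alpha}\in\class$ and $\log A_\alpha\sim|\log\alpha|$, as is the case for $A_\alpha=(1-\alpha)/\alpha$. Then, as $\alpha\to0$,
\begin{equation}\label{eq:ii}
\inf_{T\in\class}\Rc^m(T)\sim\Big(\frac{|\log\alpha|}{I_\theta+\mu}\Big)^m\sim\Rc^m(T_{A_\alpha}).
\end{equation}
\end{theorem}

\begin{remark}\label{rem:compare}
Since $\theta$ is arbitrary, these are all the conclusions of \cite[Theorem~1]{T18}. The hypotheses differ from those printed there in two places.

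First, condition $\Cb_1$ of \cite{T18} also requires that, for all $k\in\Zbb_+$ and $\varepsilon>0$,
\begin{equation}\label{eq:max}
\lim_{N\to\infty}\Pb_{k,\theta}\Big(\max_{1\le n\le N}\lambda_{k,k+n}(\theta)\ge(1+\varepsilon)I_\theta N\Big)=0 .
\end{equation}
We do not need this.

Second, the statement in \cite{T18} lists only $\Cb_2$, but its proof for the average risk uses $\sum_k\pi_k\Upsilon_k<\infty$ and attributes this to $\Cb_2$. Thus $\Cbar_2$ is the hypothesis under which that proof operates. It is assumed explicitly in \cite{T17} for a known parameter, and it follows from the conditions uniform in $k$ used in \cite{Tmulti} and in \cite[Theorem~2]{T18}. We do not prove the assertions about the average risk under $\Cb_2$ alone, and no proof can: the next section shows that they are then false, for every $\mu\ge0$.
\end{remark}

\section{Examples}\label{sec:ex}

The examples are not used in the proof of Theorem~\ref{th:main}. In both, $q=0$ and conditions $\mathbf{CP1}$, $\mathbf{CP2}$, $\Cb_1$ and $\Cb_2$ hold for all $r\ge1$ and all $\theta\in\Theta$. The convergence in $\Cb_1$ is almost sure, so \eqref{eq:max} holds too. Nevertheless, \eqref{eq:i} and \eqref{eq:ii} fail for the average risk with $m=1$.

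\begin{example}[An Intermittent Signal in Gaussian Noise, $\mu=0$]
Let $\Theta$ be a single point, which we omit from the notation. Let $X_n=s_n\mathbf 1_{\{n>\nu\}}+\xi_n$, where the $\xi_n$ are i.i.d.\ standard normal. For $j\ge1$ put
\[
a_j=2^{8j},\qquad \ell_j=2^{7j},\qquad b_j=a_j+2\ell_j\le2a_j .
\]
Set $s_n=0$ if $a_j<n\le b_j$ for some $j$, and $s_n=1$ otherwise. Take $Q_n=(n+1)^{-1/2}$. Then $\pi_k\asymp(k+1)^{-3/2}$, and the prior is in $\Cb(0)$ for every $r$.

Under $\Pb_k$, the LLR $\lambda_{k,k+n}$ is normal with mean $v/2$ and variance $v$, where $v=s_{k+1}+\dots+s_{k+n}$. For fixed $k$ we have $v=n-O(n^{7/8})$. Hence $\Pb_k(|n^{-1}\lambda_{k,k+n}-1/2|>\varepsilon)$ decays exponentially in $n$. This gives $\Cb_2$ and almost sure convergence, with $I=1/2$.

Let $\alpha_j=Q_{b_j}/2$ and let $T$ be any rule in $\mathbb C(\alpha_j,\pi)$. By \eqref{eq:level}, $\Pb_\infty(T>b_j)\ge1/2$. If $a_j\le k<a_j+\ell_j$, then $\Pb_k=\Pb_\infty$ on $\Fc_{b_j}$, so $\Pb_k(T-k>\ell_j)\ge1/2$. Therefore, for an absolute constant $c>0$,
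\[
\Rca^1_\pi(T)\ge\frac{\ell_j}2\sum_{k=a_j}^{a_j+\ell_j-1}\pi_k\ge c\,\ell_j^2a_j^{-3/2}=c\,4^j ,
\]
while $|\log\alpha_j|=O(j)$. This contradicts \eqref{eq:ii}. Taking $T=T_A$ with $A=(1-\alpha_j)/\alpha_j$ contradicts \eqref{eq:i}.
\end{example}

\begin{example}[A Change With a Long Transient, $\mu>0$]
Take the geometric prior $Q_n=e^{-\mu n}$, and let $W$ be uniform on $\Theta=[0,1]$. The observations are independent with values in $\{0,1\}$, and before the change the two values are equally likely. Put
\[
p=e^{-\mu}/6,\qquad L_k=\lceil2^k/\pi_k\rceil .
\]
A post-change observation equals $0$ with probability $p$, with one exception: if $\theta=0$ and $\nu=k$, each of the first $L_k$ post-change observations equals $0$ with probability $1-1/(2L_k)$.

For fixed $k$, the first $L_k$ terms of $\lambda_{k,k+n}(\vartheta)$ are bounded uniformly in $\vartheta$. The later terms do not depend on $\vartheta$. Under every $\Pb_{k,\theta}$ they are bounded and i.i.d., with mean
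\[
I=p\log(2p)+(1-p)\log(2(1-p))>0 .
\]
Hoeffding's inequality gives almost sure convergence to $I$, and $\Cb_2$ with any $\delta$.

Since $W(\{0\})=0$, on the event $\{X_1=\dots=X_n=0\}$ we have $\Lambda^W_{j,n}=(2p)^{n-j}$, and so
\[
S_n^W\le\sum_{j<n}\frac{Q_j}{Q_n}(2p)^{n-j}=\sum_{j<n}3^{-(n-j)}<1 .
\]
Thus, for $A\ge1$, the MS rule does not stop while it has seen only zeros. Under $\Pb_{k,0}$, the first $k+L_k$ observations are all zero with probability $2^{-k}(1-1/(2L_k))^{L_k}\ge2^{-k-1}$. Hence
\[
\Rca^1_{\pi,0}(T_A)\ge\sum_{k\ge0}\pi_kL_k2^{-k-1}=\infty\qquad\text{for every }A\ge1 .
\]
The constant rule $T=\lceil|\log\alpha|/\mu\rceil$ lies in $\class$ and has finite average risk. So at $\theta=0$ the MS rule is not asymptotically optimal.
\end{example}

\section{Concluding Remarks}\label{sec:remarks}

1. The pathwise bound \eqref{eq:path} of the Appendix shows what survives without $\Cbar_2$. Under $\mathbf{CP1}$, $\Cb_1$ and $\Cb_2$, its remainder $Y_\nu$ is finite almost surely. Together with \eqref{eq:early}, this gives $(T_A-\nu)/\log A\to1/(I_\theta+\mu)$ in $\Pb^w_\theta$-probability for every $w$. What fails in the examples is uniform integrability.

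2. The same proof applies to the mixture Shiryaev--Roberts rule $\widetilde T_A$ of \cite{T18}, which stops when $\omega\Lambda^W_{0,n}+\sum_{k<n}\Lambda^W_{k,n}\ge A$ for a fixed $\omega\ge0$. Summing as in Lemma~\ref{lem:PFA}, but only up to time $n$, gives $\Pb_\infty(\widetilde T_A\le n)\le(\omega+n)/A$ in place of \eqref{eq:level}. With $N=\lfloor\log A/(I_\theta+2\varepsilon)\rfloor$, the last term in \eqref{eq:fixed} becomes $(\omega+k+N)e^{-\varepsilon N}$. The right-hand side of \eqref{eq:good} becomes $W(\Gamma)e^{n(I_\theta-\varepsilon)}$. Hence $\Rc^m(\widetilde T_A)\sim(\log A/I_\theta)^m$ for $0<m\le r$, under the same conditions on the observations as in Theorem~\ref{th:main}.

3. The prior is fixed throughout. The further results of \cite{T18}, on priors that vary with $\alpha$ and on the integrated risk, are not considered here.

\renewcommand{\theequation}{A.\arabic{equation}}
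\setcounter{equation}{0}

\section*{Appendix: Proofs}

Throughout, $I=I_\theta$.

\begin{IEEEproof}[Proof of Lemma~\ref{lem:LB}]
Fix $k$, write $N=N_\alpha$, and take $\alpha$ so small that $N\ge1$. Note that $\alpha\le e^{-N(I+\mu+2\varepsilon)}$. For $T\in\class$, the event $\{T\le k+N\}$ belongs to $\Fc_{k+N}$. Split it according to whether $\lambda_{k,k+N}(\theta)$ exceeds $N(I+\varepsilon)$. By \eqref{eq:com} and then \eqref{eq:level},
\begin{align}
\Pb_{k,\theta}(T\le k+N)
&\le\Pb_{k,\theta}\big(\lambda_{k,k+N}(\theta)>N(I+\varepsilon)\big)+e^{N(I+\varepsilon)}\,\Pb_\infty(T\le k+N)\nonumber\\
&\le\Pb_{k,\theta}\big(\lambda_{k,k+N}(\theta)>N(I+\varepsilon)\big)+\frac{e^{-N(\mu+\varepsilon)}}{Q_{k+N}} .\label{eq:fixed}
\end{align}
This bound does not involve $T$. As $\alpha\to0$, its first term vanishes by $\Cb_1$, and its second vanishes because $Q_{k+N}=e^{-\mu N+o(N)}$ by $\mathbf{CP1}$. By bounded convergence,
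\[
\sum_{k\ge0}w_k\sup_{T\in\class}\Pb_{k,\theta}(T\le k+N)\to0,
\]
which gives \eqref{eq:early}. Since $\Rc^m_{w,\theta}(T)\ge N^m\,\Pb^w_\theta(T>\nu+N)$ and $\varepsilon$ is arbitrary, \eqref{eq:LB} follows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
(i) Let $w$ be the unit mass or the distribution $\bar\pi$ for which $\Rc^m=\Rc^m_{w,\theta}$. Fix $0<\varepsilon<I/2$ and put $J=I+\mu-2\varepsilon>0$. Take $\delta$ from $\Cb_2$ or $\Cbar_2$, respectively, and write $\Gamma=\Gamma_{\delta,\theta}$ and $\Upsilon_k=\Upsilon_k(\varepsilon,\delta)$. In both cases the hypotheses give
\begin{equation}\label{eq:sum}
\sum_{k\ge0}w_k\big(\Upsilon_k+|\log\pi_k|^r\big)<\infty .
\end{equation}
By $\mathbf{CP1}$, there is $C\ge1$ with $Q_{k+n}\le Q_n\le Ce^{-n(\mu-\varepsilon)}$ for all $k,n\in\Zbb_+$.

For a given $k\in\Zbb_+$, call an integer $n\ge1$ \emph{bad} if $\inf_{\vartheta\in\Gamma}\lambda_{k,k+n}(\vartheta)<n(I-\varepsilon)$. Let $B_k\le\infty$ be the number of bad integers. The $j$-th bad integer is at least $j$, so
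\begin{equation}\label{eq:count}
B_k^r\le r\sum_{j=1}^{B_k}j^{r-1}\le r\sum_{n\text{ bad}}n^{r-1},
\qquad\text{and hence}\qquad \Eb_{k,\theta}[B_k^r]\le r\Upsilon_k .
\end{equation}
If $n$ is not bad, keep only the $k$-th summand in \eqref{eq:stat} and integrate only over $\Gamma$. This gives
\begin{equation}\label{eq:good}
S^W_{k+n}\ge\frac{\pi_kW(\Gamma)e^{n(I-\varepsilon)}}{Q_{k+n}}\ge\frac{\pi_kW(\Gamma)}{C}\,e^{nJ}.
\end{equation}
Every integer $1\le n<T_A-k$ has $S^W_{k+n}<A$, so it is either bad or smaller than $J^{-1}\log\big(AC/(\pi_kW(\Gamma))\big)$. Counting these integers, we obtain, on every path and for all $A\ge1$,
\begin{equation}\label{eq:path}
(T_A-k)^+\le\frac{\log A}{J}+Y_k,\qquad
Y_k=1+B_k+\frac1J\log\frac{C}{\pi_kW(\Gamma)} .
\end{equation}

The variable $Y_\nu$ does not depend on $A$. By \eqref{eq:sum} and \eqref{eq:count}, its norm $\|Y_\nu\|_r$ in $L^r(\Pb^w_\theta)$ is finite. For $0<m\le r$, the inequalities of Jensen and Minkowski yield
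\[
\Rc^m(T_A)\le\frac{\big(J^{-1}\log A+\|Y_\nu\|_r\big)^m}{\Pb^w_\theta(T_A>\nu)} .
\]
By Lemma~\ref{lem:PFA}, $T_A\in\class$ for $\alpha=1/(1+A)$, and $|\log\alpha|\sim\log A$. So the denominator tends to $1$ by \eqref{eq:early}, and \eqref{eq:LB} applies to $T_A$. Thus
\[
\frac1{(I+\mu)^m}\le\liminf_{A\to\infty}\frac{\Rc^m(T_A)}{(\log A)^m}
\le\limsup_{A\to\infty}\frac{\Rc^m(T_A)}{(\log A)^m}\le\frac1{(I+\mu-2\varepsilon)^m}.
\]
Letting $\varepsilon\to0$ proves \eqref{eq:i}.

(ii) By (i), $\Rc^m(T_{A_\alpha})\sim(|\log\alpha|/(I+\mu))^m$. The infimum over $\class$ is at most $\Rc^m(T_{A_\alpha})$ and satisfies \eqref{eq:LB}, which proves \eqref{eq:ii}. The choice $A_\alpha=(1-\alpha)/\alpha$ is admissible by Lemma~\ref{lem:PFA}.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{Shiryaev}
A.~N. Shiryaev, ``On optimum methods in quickest detection problems,'' \emph{Theory Probab. Appl.}, vol.~8, pp.~22--46, 1963.

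\bibitem{Lai}
T.~L. Lai, ``Information bounds and quick detection of parameter changes in stochastic systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, pp.~2917--2929, 1998.

\bibitem{TV}
A.~G. Tartakovsky and V.~V. Veeravalli, ``General asymptotic Bayesian theory of quickest change detection,'' \emph{Theory Probab. Appl.}, vol.~49, pp.~458--497, 2005.

\bibitem{T17}
A.~G. Tartakovsky, ``On asymptotic optimality in sequential changepoint detection: Non-iid case,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, pp.~3433--3450, 2017; arXiv:1510.03827.

\bibitem{T18}
A.~G. Tartakovsky, ``Asymptotic optimality of mixture rules for detecting changes in general stochastic models,'' arXiv:1807.08980, 2018.

\bibitem{Tmulti}
A.~G. Tartakovsky, ``Asymptotically optimal quickest change detection in multistream data---Part 1: General stochastic models,'' arXiv:1807.08971, 2018.

\bibitem{TS}
A.~G. Tartakovsky and V.~Spivak, ``Quickest changepoint detection in general multistream stochastic models: Recent results, applications and future challenges,'' arXiv:2305.07834, 2023.

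\bibitem{Han}
T.~S. Han, \emph{Information-Spectrum Methods in Information Theory}. Berlin: Springer, 2003.

\bibitem{SR}
A.~Saha and A.~Ramdas, ``Non-partitioned e-detectors for nonparametric sequential change detection,'' arXiv:2607.28322, 2026.

\bibitem{HR}
P.~L. Hsu and H.~Robbins, ``Complete convergence and the law of large numbers,'' \emph{Proc. Nat. Acad. Sci. USA}, vol.~33, pp.~25--31, 1947.

\bibitem{SS}
J.~Slivka and N.~C. Severo, ``On the strong law of large numbers,'' \emph{Proc. Amer. Math. Soc.}, vol.~24, pp.~729--734, 1970.

\bibitem{EH}
L.~F. Estrada and M.~A. H\"ogele, ``Moment estimates in the first Borel--Cantelli lemma with applications to mean deviation frequencies,'' arXiv:2204.04369, 2022.

\end{thebibliography}

\end{document}
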